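\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{const}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\ci}{\mathrm{i}}

\title{Classification of 6R Linkages\\ with One Pair of Equal Opposite Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Schicho classified the closed 6R linkages in which all three pairs of opposite joints turn by equal angles. We require this of one pair only, and we assume nothing about twists, distances or offsets. We prove that the motion is rational or the linkage has one of four explicitly given types. One type contains an eight-dimensional family in which two Bennett triples are coupled by an inversion in a circle.
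\end{abstract}

\section{Introduction}

The classification of movable closed 6R linkages is an open problem. Li and Schicho \cite{LS} solved it for angle-symmetric linkages, where each joint turns by the same angle as the opposite joint. They found line symmetric linkages, linkages with three pairs of parallel axes (see also \cite{LSpar}), and linkages coming from cubic motion polynomials \cite{HSSfact}. Bond theory \cite{HSS} has since given necessary conditions for mobility \cite{LSquad} and the classification of configuration curves of genus four and five \cite{HLSS}.

Here we drop two of the three equalities in \cite{LS}. Parallel axes, intersecting axes and zero offsets are all allowed. If the motion is not rational, then the linkage is of \emph{Hooke}, \emph{parallel}, \emph{linear} or \emph{inversive} type. The linear type contains the general line symmetric linkage, but it is larger. The inversive type contains special Dietmaier linkages \cite{Diet} and an eight-dimensional family whose equations we have not found in the literature. Its members consist of two Bennett triples; the possible configuration spaces of such linkages are discussed in \cite{HLSS,SL}. For rational motions our answer is partial, and we do not list their parameters.

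The method is to freeze the two equal joints. What remains is a 4R loop that can be assembled in at most two ways. Loops with two assemblies are the snapping four-bars of Wunderlich \cite{Wun}, and they correspond to four rotations whose product is the identity (see \cite{SHPS} and its references). We attach two ratios $k$ and $\lambda$ to these rotations. The type of the linkage is decided by the way in which they depend on the frozen angle.

\paragraph*{Structure of the paper} Section~2 derives the equations of the frozen loop. Section~3 states and proves the classification, and gives a converse, a construction and two examples.

\section{The frozen loop}

We write the oriented line with unit direction $e$ through a point $O$ as the dual quaternion $h=e+\eps\,O\times e$. Lines are \emph{concurrent} if they have a common point, possibly at infinity. Let $L=[h_1,\dots,h_6]$ be a linkage whose consecutive axes are different lines. Its configurations are the tuples $(t_1,\dots,t_6)\in(\mathbb P^1)^6$ for which $(t_1-h_1)\cdots(t_6-h_6)$ is a nonzero number.

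Consider the set of complex configurations with $t_2=t_5=:t$. By a \emph{motion} we mean an irreducible component $K$ of this set that is a curve, has infinitely many real points, and on which no $t_i$ is constant. Let $r$ be the degree of the function $t$ on $K$. The relabellings of the hexagon that preserve $\{2,5\}$ permute $1,3,4,6$ transitively; we refer to them as symmetries.

Choose a common normal of $h_i$ and $h_{i+1}$, with unit direction $n_i$, signed length $a_i$ and twist angle $\alpha_i$. Let $s_i$ be the offset on $h_i$, and let $\theta_i$ be the angle from $n_{i-1}$ to $n_i$. Put
\[
c_i=\cos\alpha_i,\quad S_i=\sin\alpha_i,\quad d_i=a_iS_i,\quad b_i=a_i/S_i,\quad f_i=b_ic_i,
\]
the last two only if $S_i\ne0$. On $K$ we have $\theta_2=\theta$ and $\theta_5=\theta+\theta_0$ with a constant $\theta_0$.

Let $O_3,O_4$ be the feet of the common normal of $h_3,h_4$, and let $O_6,O_1$ be those for $h_6,h_1$. With $P=O_3-O_1$, we use the following quantities, known from inverse kinematics \cite{RR}:
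\begin{align*}
C&=e_1\cdot e_3=c_1c_2-S_1S_2\cos\theta,\\
D&=\det(P,e_1,e_3)=d_1c_2+d_2c_1+(a_1c_1S_2+a_2c_2S_1)\cos\theta-s_2S_1S_2\sin\theta,\\
p_1&=P\cdot e_1=s_1+s_2c_1+s_3C+a_2S_1\sin\theta,\\
p_3&=P\cdot e_3=s_3+s_2c_2+s_1C+a_1S_2\sin\theta,\\
W&=P\cdot P=s_1^2+s_2^2+s_3^2+a_1^2+a_2^2+2s_2(s_1c_1+s_3c_2)+2s_1s_3C\\
&\qquad\qquad\quad+2a_1a_2\cos\theta+2(s_1a_2S_1+s_3a_1S_2)\sin\theta .
\end{align*}
Adding 3 to all indices and replacing $\theta$ by $\theta+\theta_0$ defines $P'=O_6-O_4$ and $C',D',p_4,p_6,W'$. These ten functions are real trigonometric polynomials in $\theta$ of degree at most one. We note:
\begin{equation}\label{constC}
\text{if $C$ is constant and $C^2\neq1$, then $D$ has degree exactly one.}
\end{equation}
Indeed, exactly one of $S_1,S_2$ vanishes in this case, and the corresponding $a_i$ is not zero.

Take a real point $\tau\in K$ as initial position and lock joints 2 and 5. The result is the \emph{frozen loop} $[h_1,h_3,h_4,h_6]$. We call its configurations \emph{assemblies}. For general $\tau$, the initial assembly is isolated.

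We use the following facts from \cite[Theorem~1]{HSS}. For different lines $h,h'$, the span of $1,h,h',hh'$ has dimension four, and it lies in the Study quadric if and only if the lines are coplanar. If $h''$ is also different from $h'$, then the eight products $h^ah'^bh''^c$ with $a,b,c\in\{0,1\}$ are linearly independent, unless the lines are concurrent or form a \emph{Bennett triple}. The latter means that the offset on $h'$ is zero and the two ratios $a/S$ agree up to sign.

\begin{lemma}\label{two}
We have $r\le2$. For general $\tau$, the four axes of the frozen loop are different, and no three of them are concurrent.
\end{lemma}

\begin{proof}
The lines $h_1,h_3$ are different for general $t$, and so are $h_4,h_6$. If two opposite axes coincided, the assembly would not be isolated.

The bound follows from a known argument (see \cite[Section~2]{SHPS}). The products $(t_1-h_1)(t_3-h_3)$ and $(t_6+h_6)(t_4+h_4)$ form smooth quadrics in two projective 3-spaces. Assemblies are common points of these quadrics, so $1$ is an isolated common point. Hence the 3-spaces differ. Suppose that they meet in a plane. If both pairs of lines are skew, then the section of this plane with the Study quadric lies on both quadrics, a contradiction. If one pair is coplanar, then the plane lies in the Study quadric. The other pair is then coplanar too, since a smooth quadric surface contains no plane. But two different subalgebras of spherical or planar displacements meet in dimension at most two. So the 3-spaces share at most a line, and there are at most two assemblies.

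Suppose that $h_3,h_4,h_6$ meet in a point $O$ for infinitely many $\tau$. The point $O$ is fixed on $h_4$ and stays on $h_6$ while joint 5 turns, so it lies on $h_5$. Let $\Pi$ be $O$, or a plane normal to $h_4$ if $O$ is at infinity. Joints $3,4,5,6$ fix $\Pi$, hence so does $(t_1-h_1)(t_2-h_2)$ on $K$. Therefore $\Pi$ has the same orbit under the rotations about $h_1$ and about $h_2$. A nontrivial orbit determines the axis, so both orbits are trivial. Then all six axes are concurrent and the two 3-spaces coincide, which we have excluded. The other triples follow by symmetry.
\end{proof}

For the rest of this section let $r=2$. Let $\iota$ be the involution of $K$ over the $t$-line. For general real $\tau$, the point $\iota\tau$ is a second real assembly. It is reached by rotations $R_j=\cos\nu_j+h_j\sin\nu_j$, whose signs we choose so that
\begin{equation}\label{quad}
R_1R_3R_4R_6=1 .
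\end{equation}
No $\sin\nu_j$ vanishes. Otherwise the other three rotations, which have different axes, would all be nontrivial with product $\pm1$, and their axes would be concurrent. We define
\[
k=\frac{\sin\nu_4\sin\nu_6}{\sin\nu_1\sin\nu_3},\qquad
\lambda=\frac{\sin\nu_3\sin\nu_4}{\sin\nu_6\sin\nu_1}.
\]
The functions $\cot\nu_j$ and $\prod(\cot\nu_j+h_j)=1/\prod\sin\nu_j$ are rational on $K$, hence so are $k$ and $\lambda$. The involution replaces each $\nu_j$ by $-\nu_j$. Thus $k$ and $\lambda$ are nonzero rational functions of $t$.

By \eqref{quad}, the products $R_1R_3$ and $R_4R_6$ have equal scalar parts, and so have $R_3R_4$ and $R_6R_1$:
\begin{equation}\label{trace}
\begin{aligned}
\cos\nu_1\cos\nu_3-(C-\eps D)\sin\nu_1\sin\nu_3&=\cos\nu_4\cos\nu_6-(C'-\eps D')\sin\nu_4\sin\nu_6,\\
\cos\nu_3\cos\nu_4-(c_3-\eps d_3)\sin\nu_3\sin\nu_4&=\cos\nu_6\cos\nu_1-(c_6-\eps d_6)\sin\nu_6\sin\nu_1 .
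\end{aligned}
\end{equation}
If we hold $h_4,h_6$ fixed, the second assembly arises by applying the displacement
\[
Z=R_6R_1=(R_3R_4)^{-1}
\]
to $h_1,h_3$. We abbreviate
\[
u=S_6^2,\quad v=\lambda S_3^2,\quad g=uc_3-vc_6,\quad \kappa=\lambda S_3^2+S_6^2/\lambda+2c_3c_6,\quad y=C-kC'.
\]
Expansion gives $g^2=u^2+v^2-\kappa uv$. The classification rests on the next theorem.

\begin{theorem}\label{snap}
If $r=2$ and $(S_3,S_6)\ne(0,0)$, then the following identities in $t$ hold:
\begin{gather}
D=kD',\qquad d_6=\lambda d_3,\qquad y^2=k^2-\kappa k+1,\label{E1}\\[1ex]
\begin{aligned}
S_6^2(W-p_3^2)+a_6^2(1-C^2)&=k\lambda\,\bigl[S_3^2(W'-p_6^2)+a_3^2(1-C'^2)\bigr],\\
S_3^2(W-p_1^2)+a_3^2(1-C^2)&=k\lambda^{-1}\bigl[S_6^2(W'-p_4^2)+a_6^2(1-C'^2)\bigr],
\end{aligned}\label{E2}\\[1ex]
\begin{aligned}
kgp_4&=(v-ku)p_3-vyp_1,\quad& kgp_6&=(kv-u)p_1+uyp_3,\\
gp_1&=(v-ku)p_6-uyp_4,& gp_3&=(kv-u)p_4+vyp_6 .
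\end{aligned}\label{E3}
\end{gather}
\end{theorem}

If $g\ne0$, the second row of \eqref{E3} follows from the first, because \eqref{E1} gives $kg^2=(v-ku)(kv-u)+uvy^2$.

We first rewrite the equations for loops with $S_3S_6(1-C^2)(1-C'^2)\ne0$, which we call \emph{regular}. For these we can write
\[
P=\sigma_1e_1+\beta\,e_1\times e_3+\sigma_3e_3,\qquad P'=\sigma_4e_4+\beta'e_4\times e_6+\sigma_6e_6 .
\]
Then $D=\beta(1-C^2)$, $p_1=\sigma_1+C\sigma_3$, $p_3=\sigma_3+C\sigma_1$ and $W-p_3^2=(1-C^2)(\sigma_1^2+\beta^2)$, together with the symmetric formulas. Put
\[
\chi=\frac{1-C^2}{k(1-C'^2)},\qquad \psi=C-\chi C'.
\]
The first two equations in \eqref{E1} become $\beta'=\chi\beta$ and $ub_6=vb_3$. By substitution, \eqref{E2} and the two rows of \eqref{E3} are equivalent to
\begin{gather}
u\chi(\sigma_1^2+\beta^2+b_6^2)=v(\sigma_4^2+\beta'^2+b_3^2),\qquad
v\chi(\sigma_3^2+\beta^2+b_3^2)=u(\sigma_6^2+\beta'^2+b_6^2),\label{F2}\\[1ex]
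\begin{aligned}
\psi u\sigma_1+g\sigma_4&=(\chi v-u)\sigma_3,\quad&\psi v\sigma_3-g\sigma_6&=(\chi u-v)\sigma_1,\\
\psi v\sigma_4+\chi g\sigma_1&=(\chi v-u)\sigma_6,&\psi u\sigma_6-\chi g\sigma_3&=(\chi u-v)\sigma_4 .
\end{aligned}\label{F3}
\end{gather}
An assembly of a regular loop is given by unit vectors $e_1,e_3,e_4,e_6$ with consecutive inner products $C,c_3,C',c_6$ and
\begin{equation}\label{close}
\textstyle\sum_j\sigma_je_j+\beta\,e_1\times e_3+b_3\,e_3\times e_4+\beta'e_4\times e_6+b_6\,e_6\times e_1=0 .
\end{equation}
For real numbers $\eta_1,\eta_3,\eta_4,\eta_6$, put $N_j=1+\eta_j^2$ and consider the conditions
\begin{gather}
\sigma_1=\beta\eta_3+b_6\eta_6,\quad \sigma_3=\beta\eta_1+b_3\eta_4,\quad
\sigma_4=\beta'\eta_6+b_3\eta_3,\quad \sigma_6=\beta'\eta_4+b_6\eta_1,\label{a}\\
F:=\beta\eta_1\eta_3-\beta'\eta_4\eta_6=\beta C-\beta'C',\qquad
G:=b_3\eta_3\eta_4-b_6\eta_6\eta_1=f_3-f_6,\label{b}\\
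\beta b_3N_3=\beta'b_6N_6,\qquad \beta b_6N_1=\beta'b_3N_4 .\label{c}
\end{gather}

\begin{lemma}\label{eta}
Let the parameters of a regular 4R loop be given.

(a) Suppose that the loop has two real assemblies that differ in the values of both $e_1\cdot e_4$ and $e_3\cdot e_6$. Then \eqref{a}--\eqref{c} have a real solution.

(b) Suppose that $\beta\beta'b_3b_6\ne0$ and that \eqref{a}--\eqref{c} have a real solution. Then the loop has an assembly with angle $\varphi$ at $h_3$ whenever
\begin{equation}\label{phi}
S_3\sqrt{1-C^2}\,(\eta_3\cos\varphi-\sin\varphi)=M:=\tfrac{\beta'}{\beta}N_4\eta_6-\eta_1\eta_3\eta_4+C\eta_4+c_3\eta_1+Cc_3\eta_3 .
\end{equation}
The two solutions are real and different if $\Omega:=S_3^2(1-C^2)N_3-M^2>0$.
\end{lemma}

\begin{proof}
Write $q_j=\eta_j+e_j$. If
\begin{equation}\label{qq}
\beta\,q_1q_3=\beta'\,\overline{q_4q_6},\qquad b_3\,q_3q_4=b_6\,\overline{q_6q_1},
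\end{equation}
then $\beta q_1q_3+b_3q_3q_4+\beta'q_4q_6+b_6q_6q_1$ is real. Its vector part is the left side of \eqref{close}, with the $\sigma_j$ given by \eqref{a}.

(a) Let the joint angles of the two assemblies be $\mu_j-\nu_j$ and $\mu_j+\nu_j$, normalized by \eqref{quad}. By hypothesis their cosines differ, so $\sin\mu_j\sin\nu_j\ne0$. The spherical image closes at angles $\varphi=(\varphi_j)$ when
\[
\Phi(\varphi)=\textstyle\prod_j\exp(\varphi_j\mathbf k/2)\exp(\gamma_j\mathbf i/2)=\pm1,
\]
where the $\gamma_j$ are the four twists. Conjugation by $\mathbf i$ then gives $\Phi(-\varphi)=\Phi(\varphi)$. So $\Phi$ has the same value at all four tuples $\pm\mu\pm\nu$. Starting from either assembly, we may therefore turn the joints of the spherical image by $-2\mu_j$. This gives $\prod_j(\cos\mu_j-e_j\sin\mu_j)=1$ in both assemblies.

Set $\eta_j=-\cot\mu_j$. Form a new loop with the same directions and the same $\beta,b_3$. Replace $\beta'$ and $b_6$ by
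\[
\beta\,\frac{\sin\mu_4\sin\mu_6}{\sin\mu_1\sin\mu_3}\qquad\text{and}\qquad b_3\,\frac{\sin\mu_6\sin\mu_1}{\sin\mu_3\sin\mu_4},
\]
and define the offsets by \eqref{a}. The new loop satisfies \eqref{c}. It satisfies \eqref{qq} in both assemblies, hence also \eqref{b} and \eqref{close}.

Since \eqref{close} is linear in the lengths, the differences between old and new lengths define a third loop that closes in both assemblies. It has $\beta=b_3=0$. The dual parts of \eqref{trace} give $\beta'=b_6=0$, so $\sum\sigma_je_j=0$ in both assemblies. The inner product of this equation with $e_1$ gives $\sigma_4=0$, because only $e_1\cdot e_4$ changes. The other offsets vanish in the same way. So the new loop is the old one.

(b) Choose $e_1,e_3,e_4$ with the prescribed twists and the angle $\varphi$. Define a quaternion $q_6$ by $\beta q_1q_3q_4=\beta'N_4\,\overline{q_6}$. Equation \eqref{phi} says that its scalar part is $\eta_6$, and \eqref{c} shows that its norm is $N_6$. So $q_6=\eta_6+e_6$ with a unit vector $e_6$. Multiply the defining equation by $\overline{q_4}$ from the right, or by $\overline{q_1}$ from the left. With \eqref{c} we obtain \eqref{qq}, and hence \eqref{close}. Comparing the scalar parts of \eqref{qq} with \eqref{b} gives $e_4\cdot e_6=C'$ and $e_6\cdot e_1=c_6$.
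\end{proof}

With $\Delta=\beta\beta'-b_3b_6$, the equations \eqref{a} alone imply
\begin{equation}\label{I}
\begin{gathered}
b_3\beta'(\sigma_1^2+\beta^2+b_6^2)-b_6\beta(\sigma_4^2+\beta'^2+b_3^2)=\Delta\,(\beta b_3N_3-\beta'b_6N_6),\\
Fb_3\sigma_1+G\beta\sigma_4=(\beta b_3\eta_3^2-\beta'b_6\eta_6^2)\,\sigma_3,\\
Fb_6\sigma_4+G\beta'\sigma_1=(\beta b_3\eta_3^2-\beta'b_6\eta_6^2)\,\sigma_6 .
\end{gathered}
\end{equation}
Three more identities arise if we exchange $1\leftrightarrow3$ and $4\leftrightarrow6$ in $\sigma$ and $\eta$, exchange $b_3\leftrightarrow b_6$, and replace $G$ by $-G$. We count them as part of \eqref{I}.

\begin{proof}[Proof of Theorem \ref{snap}]
The dual parts of \eqref{trace} give $D=kD'$ and $d_6=\lambda d_3$. With $C_j=\cos\nu_j$ we have
\[
(C_1C_3-C_4C_6)^2-(C_6C_1-C_3C_4)^2=(\sin^2\nu_4-\sin^2\nu_1)(\sin^2\nu_6-\sin^2\nu_3).
\]
Divide by $\sin^2\nu_1\sin^2\nu_3$ and use the primal parts of \eqref{trace}. The result is
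\[
y^2-\tfrac k\lambda(c_6-\lambda c_3)^2=(k\lambda-1)(\tfrac k\lambda-1),
\]
which is the last equation in \eqref{E1}.

Suppose that Lemma~\ref{eta}(a) applies and that $\beta b_3\ne0$. Insert \eqref{b} and \eqref{c} into \eqref{I} and divide by $\beta b_3/u$. This gives \eqref{F2} and \eqref{F3}.

Equations \eqref{E2} and \eqref{E3} depend continuously on the four lines, the points $O_j$ and the angles $\nu_j$. So it suffices to approximate our solution of \eqref{quad} by solutions of the kind just treated. The primal part of $Z$ is not real, because $(S_3,S_6)\ne(0,0)$.

Suppose that $d_3=d_6=0$. We can add any small multiple of $\eps$ to the scalar part of $R_6R_1$ by a small change of the data. If $S_6\ne0$, we change $a_6$. If $S_6=0$, we change $\alpha_6$ and then restore the primal scalar part by adjusting $\nu_1$. This is possible because that part was $\cos(\nu_1\pm\nu_6)\ne\pm1$. We add the same multiple for $R_3R_4$. Now $R_6R_1$ and $(R_3R_4)^{-1}$ are close and have the same scalar part, so they are conjugate by a small displacement. Applying it to $h_3,h_4$ restores \eqref{quad}.

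We may thus assume $d_3d_6\ne0$. Then no $h_j$ is parallel to the screw axis $h_0$ of $Z$. Any screw motion of the pair $h_3,h_4$ about $h_0$ preserves \eqref{quad}. After a small general rotation about $h_0$, we have $\det(e_0,e_1,e_3)\neq0\neq\det(e_0,e_4,e_6)$, so the loop is regular. Also $e_4\cdot(e_1-Ze_1)$ and $e_6\cdot(e_3-Ze_3)$ become nonzero, because the second factors are nonzero vectors normal to $e_0$. A small translation along $h_0$ then makes $D\ne0$.
\end{proof}

\section{Classification}

We define four types. The identities below are identities in $\theta$. Comparing coefficients turns them into finitely many polynomial equations in the parameters, $\cos\theta_0$, $\sin\theta_0$ and the constants named.
\begin{itemize}
\item \emph{Hooke type}: $h_1,h_2,h_3$ are concurrent, and so are $h_4,h_5,h_6$.
\item \emph{Parallel type}: $e_3=e_4$, $e_6=e_1$, $C=C'$, $D=D'$ and
\[(p_1+p_6)^2-(p_3+p_4)^2=(a_3^2-a_6^2)(1-C^2).\]
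\item \emph{Linear type}: $(S_3,S_6)\neq(0,0)$, and \eqref{E1}--\eqref{E3} hold with nonzero constants $k,\lambda$.
\item \emph{Inversive type}: $(S_3,S_6)\neq(0,0)$, and \eqref{E1}--\eqref{E3} hold with a nonzero constant $\lambda$, with $\kappa=2$, and with the nonconstant function $k=(1-C)/(1-C')$.
\end{itemize}

\begin{theorem}\label{main}
Let $K$ be a motion of a 6R linkage $L$ with $t_2=t_5$. Then $r=1$ or $r=2$.

(a) If $r=1$, then every $t_j$ is a rational function of $t$ of degree at most four.

(b) Let $r=2$. Suppose that $K$ is not rational, or that one of the pairs $h_3,h_4$ and $h_6,h_1$ is skew. Then, for a suitable orientation of the axes, $L$ is of Hooke, parallel, linear or inversive type.

In particular, every non-rational motion has one of the four types.
\end{theorem}

The first two subsections prove the theorem. The third shows that the equations are sufficient in general position, and the fourth solves them for the inversive type.

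\subsection{Linkages with $r=1$}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Write $t_j=x_j/y_j$ with coprime real polynomials in $t$, and put $U_j=x_j-y_jh_j$ and $z_j=x_j-\ci y_j$. With $A=(t-h_2)U_3$ and $B=\overline{U_6}(t+h_5)$, the closure condition reads $U_1AU_4=\rho B$ for some $\rho\in\mathbb R(t)$.

Let $\ci$ act on the dual quaternions as left multiplication by $h_1$. They split into the two complex planes $V_\pm=\{X: Xh_4=\pm h_1X\}$. The components of the closure condition are
\[
z_1z_4A_+=\rho B_+,\qquad z_1\overline{z_4}A_-=\rho B_- .
\]
We have $A_\pm=\mathcal A_\pm\cdot(x_3,y_3)^T$ with complex $2\times2$ matrices $\mathcal A_\pm$ that are linear in $t$.

We claim that $\det\mathcal A_\pm\ne0$. Otherwise, the eight products $h_1^a(t-h_2)h_3^bh_4^c$ are linearly dependent for every real $t$. By Lemma~\ref{two}, the axes $h_1,h_3,h_4$ of the general frozen loop then form a Bennett triple that is not concurrent. So $D=\pm b_3(1-C^2)\ne0$. Comparing degrees shows that $C$ and $D$ are constant, contrary to \eqref{constC}.

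The greatest common divisor $\pi_\pm$ of the two coordinates of $A_\pm$ divides $\det\mathcal A_\pm$, so it has degree at most two. The same holds for the corresponding divisor $\pi'_\pm$ of $B_\pm$. Up to constant factors, we have $z_1z_4\pi_+=\rho\pi'_+$ and $z_1\overline{z_4}\pi_-=\rho\pi'_-$. Multiply these equations and divide by the complex conjugate. It follows that $(z_1/\overline{z_1})^2$ has degree at most eight. Hence $t_1$ has degree at most four, and the other joints follow by symmetry.
\end{proof}

\begin{remark}
Such a linkage comes from a motion polynomial $U_1U_2U_3$ of degree at most nine, which agrees with $\overline{U_4U_5U_6}$ up to a real factor. The cubic type of \cite{LS} is the case where all $U_j$ are linear. For linkages without Bennett triples and concurrent triples, the bound four is known from bond theory \cite{HLSS}.
\end{remark}

\subsection{Linkages with $r=2$}

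Throughout this subsection we assume $r=2$.

\begin{lemma}\label{par}
If $S_3=S_6=0$, then $L$ is of parallel type.
\end{lemma}

\begin{proof}
Orient the axes so that $e_3=e_4$ and $e_6=e_1$. Then $C=C'$, and $C^2\ne1$ by Lemma~\ref{two}. The displacement $Z$ is planar with respect to both $e_1$ and $e_3$. So it is a translation by a vector $\zeta\ne0$ parallel to $e_1\times e_3$. The vectors $a_6n_6$ and $a_3n_3$ become $a_6n_6+\zeta$ and $a_3n_3-\zeta$ in the second assembly. They keep their lengths, so
\[
2a_3n_3\cdot\zeta=|\zeta|^2=-2a_6n_6\cdot\zeta .
\]
Now $P+a_3n_3+P'+a_6n_6=0$ gives $(P+P')\cdot\zeta=0$, that is, $D=D'$. It also gives $a_3n_3\cdot e_1=-(p_1+p_6)$ and $a_6n_6\cdot e_3=-(p_3+p_4)$. Since $n_3\perp e_3$ and $n_6\perp e_1$, we get
\[
a_3^2-\frac{(p_1+p_6)^2}{1-C^2}=\frac{|\zeta|^2}4=a_6^2-\frac{(p_3+p_4)^2}{1-C^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lam}
Let $(S_3,S_6)\ne(0,0)$. Under the hypothesis of Theorem~\ref{main}(b), $\lambda$ is constant.
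\end{lemma}

\begin{proof}
If one of the two pairs is skew, this follows from $d_6=\lambda d_3$. So assume that both pairs are coplanar and that $K$ is not rational. By symmetry we may assume $S_3\ne0$, so that $O_3=O_4$. Then $Z$ fixes $O_3$.

If $S_6\ne0$, then $O_6=O_1$ and $P'=-P$. In this case put $w=P$ and $T^*=\det(P,e_6,e_1)$. If $S_6=0$, take $e_6=e_1$ and put $w=e_1$ and $T^*=\det(P,n_6,e_1)$. In both cases put $T=\det(w,e_3,e_4)$. The primal vector part of $Z$ is $\varrho w$ for some $\varrho\ne0$. We have
\[
\varrho T=-S_3^2\sin\nu_3\sin\nu_4,\qquad
\varrho T^*=\begin{cases}S_6^2\sin\nu_6\sin\nu_1&\text{if }S_6\ne0,\\ -a_6\sin\nu_6\sin\nu_1&\text{if }S_6=0.\end{cases}
\]
The first two formulas are the inner products of $\varrho w$ with $e_3\times e_4$ and $e_6\times e_1$. For the third, take $O_3$ as origin. The dual part of $R_6R_1$ then vanishes, and its $n_6$-component gives the formula. Hence $T/T^*$ is a nonzero constant multiple of $\lambda$.

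The involution $\iota$ inverts $Z$. So it changes the signs of $\varrho$, $T$ and $T^*$. The squares $T^2$ and $T^{*2}$ are Gram determinants, and they are trigonometric polynomials of degree at most two. (For $S_6=0$, use $2a_6\,P\cdot n_6=W'-W-a_6^2$.) After multiplication by $(1+t^2)^2$ they become binary quartics. Both quartics vanish at all branch points of the double cover $t$. There are at least four branch points, since $K$ is not rational. So the quartics are proportional, and $\lambda$ is constant.
\end{proof}

To determine $k$, we view it as a rational function of $\xi=e^{\ci\theta}$.

\begin{lemma}\label{zero}
Suppose that \eqref{E1} and \eqref{E2} hold with constant $\lambda$, that $(S_3,S_6)\ne(0,0)$, and that $S_1S_2\ne0$. Then $k$ does not vanish at $\xi=0,\infty$. If $k$ has a zero, then $C=\pm1$ at this zero, $s_2=0$, and $b_1=\pm b_2$ with the same sign.
\end{lemma}

\begin{proof}
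At a zero of $k$ we have $y^2=1$. At $\xi=0,\infty$ this is impossible, because $C$ has a pole there while $kC'$ would be finite. At any other zero we get $C=\pm1$ and $D=0$. Reversing $h_3$ changes the signs of $C$ and $b_2$, so we may assume $C=1$. Then $S_1S_2\sin\theta=\pm\ci(c_1-c_2)$, and
\[
0=D=b_1c_2+b_2c_1-(f_1+f_2)C-s_2S_1S_2\sin\theta=(c_1-c_2)(b_2-b_1\mp\ci s_2).
\]
This proves the claim if $c_1\ne c_2$. If $c_1=c_2$, then $\theta$ is real and $e_1=e_3$. By \eqref{E2} we have $W=p_1^2$, so $h_1=h_3$ in this position. Again $s_2=0$ and $b_1=b_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemmas \ref{par} and \ref{lam}, we may assume that \eqref{E1}--\eqref{E3} hold with constant $\lambda$, and hence constant $\kappa$. Suppose that $L$ is neither of linear nor of Hooke type. Then $k$ is not constant, and by symmetry we may assume that $h_1,h_2,h_3$ are not concurrent.

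Suppose that $C$ is constant. Then $C^2\ne1$, so $k$ has no zero with $\xi\ne0,\infty$ by \eqref{E1}. It has no zero at $0,\infty$ either, by \eqref{constC} and $D=kD'$. This is impossible. Hence $C$ has degree one, that is, $S_1S_2\neq0$.

If both signs occurred in Lemma~\ref{zero}, then $a_1=a_2=s_2=0$, and $h_1,h_2,h_3$ would be concurrent. So we can orient $h_3$ such that $C=1$ at all zeros of $k$. Put $E=(1-C)/k$. The last equation in \eqref{E1} becomes
\[
(1+C)E^2-(\kappa-2CC')E+(1-C)(1-C'^2)=0 .
\]
At a zero of $k$ the leading coefficient is 2, so $E$ has no pole there. At $\xi=0,\infty$ it has at most simple poles. Thus $E$ is a real trigonometric polynomial of degree at most one. We rearrange the equation as
\[
C\bigl((E+C')^2-1\bigr)=C'^2-E^2+\kappa E-1 .
\]
The right side has degree at most two, so $E+C'$ is a constant $c$. Substituting $C'=c-E$ gives $(1-c^2)k=\kappa-2c$. As $k$ is not constant, $c=\pm1$ and $\kappa=2c$. Reversing $h_4$ changes the signs of $k,\lambda,\kappa,C'$ and $c$. So we may take $c=1$. Then $k=(1-C)/(1-C')$ and $\kappa=2$.
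\end{proof}

\subsection{Sufficiency and the Linear Type}

\begin{proposition}\label{conv}
Let parameters $a_i,\alpha_i,s_i,\theta_0$ satisfy the equations of the linear or the inversive type. Assume that all $S_i\ne0$, that $a_3\ne0$ and $D\not\equiv0$, and that $b_3^2\ne b_6^2$ or $C^2\not\equiv C'^2$. Then, for all but finitely many $\theta$, both solutions of \eqref{phi} give configurations with $\theta_2=\theta$ and $\theta_5=\theta+\theta_0$. Here the $\eta_j$ are determined by \eqref{a}. The configurations are real where $\Omega>0$.
\end{proposition}

\begin{proof}
By \eqref{E1} we have $\beta\beta'b_3b_6\not\equiv0$. Also $\Delta\not\equiv0$, since $DD'$ has degree at most two and $(1-C^2)(1-C'^2)$ has degree four.

Suppose that $H=\beta'b_6-\beta b_3$ and $\beta'b_3-\beta b_6$ both vanish identically. Then $b_3^2=b_6^2$ and $1-C^2=\pm k(1-C'^2)$. For the linear type, $C=kC'+y$ with constant $y$, and comparing coefficients gives $C=\pm C'$. For the inversive type we get $C=C'$. Both contradict the hypothesis. By symmetry, we may assume $H\not\equiv0$.

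As $\Delta\not\equiv0$, the system \eqref{a} has a unique solution. Equations \eqref{F2} and \eqref{I} give \eqref{c}. Put $F_1=F-(\beta C-\beta'C')$ and $G_1=G-(f_3-f_6)$. Equations \eqref{F3} and \eqref{I} give
\[
F_1b_3\sigma_1+G_1\beta\sigma_4=0,\qquad F_1b_6\sigma_4+G_1\beta'\sigma_1=0 .
\]
By \eqref{F2}, the determinant $b_3\beta'\sigma_1^2-b_6\beta\sigma_4^2$ equals $\Delta H$. So \eqref{b} holds, and Lemma~\ref{eta}(b) applies.
\end{proof}

For the linear type, $C',D',p_4,p_6$ are constant linear combinations of $1,C,D,p_1,p_3$ when $g\neq0$, which explains the name. If no consecutive axes are parallel, \eqref{E1} implies $s_2=s_5$ and $f_1+f_2=f_4+f_5$. A general line symmetric linkage is of linear type, since equal opposite angles give $k^2=\lambda^2=1$. The next example is not line symmetric.

\begin{example}\label{exlin}
Let $\theta_0=0$, let all $S_i>0$, and put
\[
(c_i)=\bigl(0,0,\tfrac25,0,\tfrac{\sqrt3}2,0\bigr),\quad (b_i)=(0,0,5,0,0,2),\quad (s_i)=\bigl(1,\tfrac{5\sqrt3}2,0,0,\tfrac{5\sqrt3}2,-4\bigr).
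\]
Then $C=2C'=-\cos\theta$, $(p_1,p_3,p_4,p_6)=(1,C,-2C,-\frac14)$, $W=\frac{79}4$ and $W'=\frac{19}4$. Equations \eqref{E1}--\eqref{E3} hold with $k=2$ and $\lambda=\frac{10}{21}$. With $\ell=\sin\theta-\sqrt3\cos\theta$, we find
\[
\eta_3=\frac{2\sqrt3}{\ell},\qquad M=\frac{16\sin\theta}{5\ell},\qquad \Omega=\frac{\sin^2\theta}{25\,\ell^2}\,(21\ell^2-4).
\]
The last factor has four simple roots and takes positive values. So we get a real curve of genus one.

This curve is a motion in our sense. The general frozen loop has four different axes, a skew link and a nonzero offset, so it is not movable. No further joint is fixed, since three rotations with product $\pm1$ would force $d_3=0$ or $d_6=0$.
\end{example}

\subsection{The Inversive Type}

We write $\tau_i=\tan(\alpha_i/2)$.

\begin{theorem}\label{inv}
Let $L$ be of inversive type and not of Hooke type, with all $S_i\ne0$. Then
\begin{equation}\label{benn}
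s_2=s_5=0,\qquad b_1=b_2,\qquad b_4=b_5,\qquad f_1+f_2=f_4+f_5 .
\end{equation}
Moreover, one of the following holds.

(i) $b_3=b_6$, $c_3=c_6$, $s_1=s_3$ and $s_4=s_6$.

(ii) Possibly after reversing $h_4$ and $h_6$, we have $c_3\ne c_6$, and there are real $\rho,m,x,x'$ with
\begin{equation}\label{fam}
\begin{gathered}
b_3=\rho(1+c_6),\qquad s_3=x-m(1+c_6),\qquad s_4=x'-m(1+c_6),\\
b_6=\rho(1+c_3),\qquad s_1=x-m(1+c_3),\qquad s_6=x'-m(1+c_3),\\
(x+\ci b_1)(x'+\ci b_4)=N:=(\rho^2+m^2)(1+c_3)(1+c_6),\\
\tau_1\tau_2\tau_4\tau_5\,(x+\ci b_1)=e^{\ci\theta_0}(x-\ci b_1).
\end{gathered}
\end{equation}
\end{theorem}

Equations \eqref{benn} and (i) are the conditions of Dietmaier's linkage \cite{Diet,HLSS}. The sum $f_1+f_2$ is twice the kinematic invariant of a Bennett triple in \cite{MLSS}.

\begin{proof}
The function $k$ has a zero with $C=1$ and a pole with $C'=1$. Lemma~\ref{zero} and its symmetric version give $s_2=s_5=0$, $b_1=b_2$ and $b_4=b_5$. Consequently
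\begin{equation}\label{circ}
\beta=\frac{f_1+f_2}{1+C},\qquad \sigma_1-s_1=\sigma_3-s_3=\frac{b_1S_1S_2\sin\theta}{1+C},
\end{equation}
and similarly for the other triple. We have $\chi=(1+C)/(1+C')$, which is positive and not identically 1. So $\beta'=\chi\beta$ gives the last equation in \eqref{benn}.

From $\kappa=2$ we get $g=\pm(v-u)$. Since $\psi=\chi-1$, the first row of \eqref{F3} reads
\begin{equation}\label{lin}
g\sigma_4=\chi(v\sigma_3-u\sigma_1)-u(s_3-s_1),\qquad g\sigma_6=\chi(v\sigma_3-u\sigma_1)-v(s_3-s_1).
\end{equation}
If $u=v$, then $b_3=b_6$ and $g=0$, so $c_3=c_6$. Equation \eqref{lin} gives $s_1=s_3$, and $s_4=s_6$ follows by symmetry. This is (i).

Let $u\ne v$. Reversing $h_4$ and $h_6$ changes the sign of $g$, so we may assume $g=v-u$. Then $u:v=(1+c_6):(1+c_3)$, and $ub_6=vb_3$ provides $\rho$. Define $m$ by $s_3-s_1=m(c_3-c_6)$, and put $X=\sigma_1+m(1+c_3)=\sigma_3+m(1+c_6)$. Now \eqref{lin} is equivalent to
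\[
\sigma_4+m(1+c_6)=\sigma_6+m(1+c_3)=\chi X .
\]
This gives the first two rows of \eqref{fam}. Put $z=X+\ci\beta$ and $z'=\sigma_4+m(1+c_6)+\ci\beta'$, so that $z'=\chi z$. The equations \eqref{F2} factor as
\[
(u-\chi v)(\chi|z|^2-N)=0,\qquad (v-\chi u)(\chi|z|^2-N)=0 .
\]
The first factors cannot both vanish. Hence $\chi|z|^2=N$.

If $b_1=0$, then $z$ is constant, hence so is $z'$, and $b_4=0$. This is the Hooke type. So $b_1\ne0$, and we have the inversion
\[
z'=N/\bar z .
\]
With $z_0=x+\ci b_1$ and $z_0'=x'+\ci b_4$, the formulas \eqref{circ} are equivalent to
\[
\frac{z-z_0}{z-\overline{z_0}}=\tau_1\tau_2\,e^{-\ci\theta},\qquad \frac{z'-z_0'}{z'-\overline{z_0'}}=\tau_4\tau_5\,e^{-\ci(\theta+\theta_0)} .
\]
Regard $\bar z$ and $z'$ as rational functions of $\xi$. At $\xi=\infty$ they have the values $z_0$ and $z_0'$, so $z_0z_0'=N$. Given this, substituting $z'=N/\bar z$ into the second equation yields exactly the last row of \eqref{fam}.
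\end{proof}

\begin{const}[6R Linkage with Inverse Bennett Triples]\label{con}
All twists are taken in $(0,\pi)$.

I. Choose $\alpha_1,\alpha_2,\alpha_4$ with $c_1+c_2\ne0$. Define $\alpha_5$ by $\tau_1\tau_2\tau_4\tau_5=1$. Then the number $\omega=-(c_1+c_2)/(c_4+c_5)$ is positive.

II. Choose $x$ and $b_1=b_2\ne0$. Set $x'=\omega x$, $b_4=b_5=-\omega b_1$ and $s_2=s_5=0$.

III. Choose $c_3\ne c_6$, $\rho\ne0$ and $m$ with $(\rho^2+m^2)(1+c_3)(1+c_6)=\omega(x^2+b_1^2)$.

IV. Read off $b_3,b_6,s_1,s_3,s_4,s_6$ and $\theta_0$ from \eqref{fam}.
\end{const}

The construction has eight free parameters. Each of its linkages is movable over $\mathbb C$ with $\theta_5-\theta_2$ constant. To see this, take $\lambda=d_6/d_3$ and $k=(1-C)/(1-C')$. Then $g=v-u$, $\kappa=2$ and $y=1-k$, so \eqref{benn} gives \eqref{E1}. Equations \eqref{fam} give $z'=Nz/|z|^2$, and the imaginary parts show $N/|z|^2=\beta'/\beta=\chi$. The computation in the last proof now yields \eqref{F2} and the first row of \eqref{F3}. The second row follows since $g\ne0$. So Proposition~\ref{conv} applies.

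\begin{example}\label{exinv}
With $x=x'=5$, $m=0$ and $\rho=10$, the construction gives $\theta_0=\pi/2$ for
\[
(c_i)=\bigl(0,\tfrac35,0,0,-\tfrac35,-\tfrac12\bigr),\quad (b_i)=(5,5,5,-5,-5,10),\quad (s_i)=(5,0,5,5,0,5).
\]
Here $C=-\frac45\cos\theta$, $C'=\frac45\sin\theta$ and $z=(5+4w+3\ci)/(1+C)$, where $w=\sin\theta-\cos\theta$. The solution of \eqref{a} is
\[
\eta_1=\frac{5-\beta}{X},\qquad \eta_3=\frac{10-\beta}{X},\qquad \eta_4=\frac{10-\beta'}{\chi X},\qquad \eta_6=\frac{5-\beta'}{\chi X}.
\]
It gives $XM=8\sin\theta+2$ and $X^2\Omega=2(19+4w-8w^2)$. The last function has four simple roots and is positive at $\theta=0$. As in Example~\ref{exlin}, we obtain a real motion of genus one. The same holds for all nearby members of the family. Since $b_3\ne\pm b_6$, these linkages are not line symmetric, and they do not satisfy Dietmaier's conditions.
\end{example}

\section{Conclusion}

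One pair of equal opposite angles is enough to classify the non-rational motions of a 6R linkage. The general members of the three families in \cite{LS} reappear in the linear type, the parallel type and the case $r=1$.

Two points remain open. First, we have not determined the parameters of all rational motions. For $r=1$ we have only the degree bound. For $r=2$, the missing case has two coplanar pairs of axes and nonconstant $\lambda$; Theorem~\ref{snap} still applies to it. Second, the conditions in Theorem~\ref{main}(b) are always necessary, but we have proved sufficiency only under the hypotheses of Proposition~\ref{conv}.

\begin{thebibliography}{99}\small
\bibitem{Diet} P.~Dietmaier, \emph{Einfach \"ubergeschlossene Mechanismen mit Drehgelenken}, Habilitation thesis, TU Graz, 1995.
\bibitem{HLSS} G.~Heged\"us, Z.~Li, J.~Schicho, H.-P.~Schr\"ocker, The theory of bonds II: closed 6R linkages with maximal genus, arXiv:1309.6558.
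\bibitem{HSSfact} G.~Heged\"us, J.~Schicho, H.-P.~Schr\"ocker, Factorization of rational curves in the Study quadric and revolute linkages, arXiv:1202.0139.
\bibitem{HSS} G.~Heged\"us, J.~Schicho, H.-P.~Schr\"ocker, The theory of bonds: a new method for the analysis of linkages, arXiv:1206.4020.
\bibitem{LS} Z.~Li, J.~Schicho, Classification of angle-symmetric 6R linkages, Mech.\ Mach.\ Theory 70 (2013) 372--379.
\bibitem{LSpar} Z.~Li, J.~Schicho, Three types of parallel 6R linkages, in: Computational Kinematics (CK 2013), Springer.
\bibitem{LSquad} Z.~Li, J.~Schicho, A technique for deriving equational conditions on the Denavit--Hartenberg parameters of 6R linkages that are necessary for movability, arXiv:1402.5761.
\bibitem{MLSS} A.~Mair, Z.~Li, H.-P.~Schr\"ocker, J.~Siegele, Characterization and kinematic equivalence of Bennett 5-spaces, arXiv:2611.35744.
\bibitem{RR} M.~Raghavan, B.~Roth, Inverse kinematics of the general 6R manipulator and related linkages, J.\ Mech.\ Des.\ 115 (1993) 502--508.
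\bibitem{SL} J.~M.~Selig, Z.~Li, Double Bennett mechanisms with assembly modes of different dimensions, in: Proc.\ ReMAR 2018, IEEE.
\bibitem{SHPS} G.~Szewieczek, D.~Huczala, M.~Pfurner, H.-P.~Schr\"ocker, Bistable quad-nets composed of four-bar linkages, arXiv:2604.00527.
\bibitem{Wun} W.~Wunderlich, Starre, kippende, wackelige und bewegliche Gelenkvierecke im Raum, Elem.\ Math.\ 26 (1971) 73--83.
\end{thebibliography}

\end{document}
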